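\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}

\title{Stable reconstruction of an arbitrary expansion history in $F(R)$ bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ghost-free $F(R)$ bigravity with the minimal interaction reproduces every smooth, spatially flat expansion history, from a regular initial time to its end. Big Rip, bouncing and cyclic universes are included. The solutions obey the Bianchi constraint, may contain matter, and have no ghost and no gradient instability. Without matter we prove that all scalar, vector and tensor linear perturbations remain bounded for all time, uniformly in the wave number. We also find the necessary and sufficient condition for a subluminal reconstruction. A wide range of phantom universes that are impossible in ghost-free $F(R)$ gravity is realized with an arbitrarily small difference between the two light cones.
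\end{abstract}

\maketitle

\section{Introduction}

Non-linear extensions of the Fierz-Pauli theory of a massive graviton \cite{FP} generally contain the Boulware-Deser ghost \cite{BD}. The ghost is absent for the potential of Ref.~\cite{dRGT}, also when both metrics are dynamical \cite{HR}. This does not make the cosmological solutions stable, because the helicity-zero graviton can be a Higuchi ghost \cite{Higuchi} or have a gradient instability \cite{CCP}. Backgrounds without these problems are known at energies below the graviton mass \cite{DGMTT,Akrami} and in a chameleon extension \cite{chameleon}.

Nojiri and Odintsov \cite{NO} introduced $F(R)$ bigravity and argued that nearly any expansion of the universe can be reconstructed in it. Their scheme neglected matter, and in the power-law examples one scalar becomes a ghost during part of the evolution. It was later found to conflict with the Bianchi constraint \cite{NOS}. Two families of solutions were proposed in its place in Ref.~\cite{NOS}. One reduces to the reconstruction equation of ordinary $F(R)$ gravity, which need not have an admissible solution. The other contains a ghost, as we explain in Sec.~\ref{model}. Particular bouncing and inflationary models were studied in Refs.~\cite{bounce,GT}.

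The closest earlier result is that of Bamba, Kokusho, Nojiri and Shirai \cite{BKNS}. They obtained arbitrary histories by conformally transforming a single solution that is stable against homogeneous perturbations. This requires a free Brans-Dicke coupling function, which $F(R)$ bigravity does not have, and inhomogeneous perturbations were left as an open problem.

In this paper we solve the reconstruction problem, together with its inhomogeneous stability, in the original minimal model of Ref.~\cite{NO}. We borrow from Ref.~\cite{BKNS} the idea of keeping the Einstein-frame evolution nearly independent of the physical one, and from Ref.~\cite{DGMTT} the use of a heavy graviton. We show that every history is realized without ghosts or gradient instabilities, with or without matter. These short-wavelength conditions do not exclude growth at longer wavelengths. In the matter-free setting of Refs.~\cite{NO,NOS,BKNS} we therefore also prove a bound that holds at all wavelengths and all times.

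\section{$F(R)$ bigravity and its FRW equations}\label{model}

In the Einstein frame, and after rescaling the constants, the action of Ref.~\cite{NO} is
\begin{align}
S_{\rm total}={}&\int d^4x\sqrt{-g}\Big\{\frac{M_g^2}{2}\Big(R^{(g)}-\frac32 g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi\Big)-V(\varphi)-\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)\Big\}\nonumber\\
&+\int d^4x\sqrt{-f}\Big\{\frac{M_f^2}{2}\Big(R^{(f)}-\frac32 f^{\mu\nu}\partial_\mu\xi\partial_\nu\xi\Big)-U(\xi)\Big\}+S_{\rm matter}[\e^\varphi g]\,.
\end{align}
Here $e_n$ are the elementary symmetric polynomials. In terms of $\e^\varphi g_{\mu\nu}$ and $\e^\xi f_{\mu\nu}$ the two scalars are auxiliary fields, which is the $F(R)$ form of the theory. The physical metric is $\e^\varphi g_{\mu\nu}$, and $\cF=\e^{-\varphi}$ plays the role of $F'(R)$. We absorb $\beta_0$ and $\beta_4$ in $V$ and $U$. The minimal model is $\beta_1>0$, $\beta_2=\beta_3=0$.

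Matter consists of finitely many irrotational fluids, each described by a k-essence field with positive $\rho+P$ and positive squared sound speed. Dust is understood as the limit of zero sound speed. The total physical density and pressure are $\rho_m$ and $P_m$.

We consider
\be
ds_g^2=a^2(-d\eta^2+d\boldsymbol x^2)\,,\quad ds_f^2=b^2(-c^2d\eta^2+d\boldsymbol x^2)\,,\quad c>0\,,
\ee
so that the physical scale factor is $\tilde a=\e^{\varphi/2}a$. A prime denotes $d/d\eta$, and we define
\be
r=\frac ba\,,\quad \Delta=c-1\,,\quad J=\beta_1+2\beta_2r+\beta_3r^2\,,\quad \cH=\frac{a'}a\,,\quad H=\frac{\cH}a\,,\quad H_f=\frac{b'}{cb^2}\,.
\ee
Let $\rho_g,P_g$ be the Einstein-frame density and pressure of $\varphi$ and matter together, and $\rho_f,P_f$ those of $\xi$. The FRW equations are \cite{DGMTT}
\begin{align}
3M_g^2H^2&=\rho_g+3\beta_1r+3\beta_2r^2+\beta_3r^3\,,&3M_f^2H_f^2&=\rho_f+\frac{\beta_1}{r^3}+\frac{3\beta_2}{r^2}+\frac{3\beta_3}{r}\,,\label{Fr}\\
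-\frac{2M_g^2H'}{a}&=\rho_g+P_g-rJ\Delta\,,&-\frac{2M_f^2H_f'}{bc}&=\rho_f+P_f+\frac{J\Delta}{cr^3}\,,\label{Ray}
\end{align}
and the Bianchi constraint is $J(H-rH_f)=0$.

The interaction enters the two equations (\ref{Ray}) with opposite signs, a general property found in Ref.~\cite{BMV}. For $a=b=1$ they give $\rho_g+P_g=-c(\rho_f+P_f)$. Hence $\xi$ must be a ghost in the family $a=b=1$ of Ref.~\cite{NOS}. The contrary conclusion there comes from the sign of the interaction term in its Eq.~(26).

From now on $J\ne0$ and $H=rH_f>0$. A subscript $N$ denotes the derivative with respect to $N=\ln(a/a_0)$, and a subscript $0$ on a background function denotes its initial value. The Bianchi constraint becomes $r_N=r\Delta$. We introduce
\begin{gather}
s=\frac{M_f^2r^2}{M_g^2}\,,\quad p=\frac{rJ}{2M_g^2H^2}\,,\quad q=\frac ps\,,\quad W=p+q-1\,,\quad j=\frac{d\ln J}{d\ln r}\,,\quad \ep=-\frac{H_N}H\,,\nonumber\\
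\ep_g=\frac{\rho_g+P_g}{2M_g^2H^2}=\frac34\varphi_N^2+\frac{\tilde a^4(\rho_m+P_m)}{2M_g^2a^2\cH^2}\,,\qquad \ep_f=\frac{c(\rho_f+P_f)}{2M_f^2H_f^2}=\frac{3\xi_N^2}{4c}\,.\label{defs}
\end{gather}
Then Eqs.~(\ref{Ray}) read
\be\label{eps}
\ep_g=\ep+p\Delta\,,\qquad \ep_f=\ep+\Delta-q\Delta\,,
\ee
and the definitions give
\be\label{pq}
p_N=[2\ep+(j+1)\Delta]\,p\,,\qquad q_N=[2\ep+(j-1)\Delta]\,q\,.
\ee

\section{Action for the perturbations}

For a mode of comoving wave number $k\neq0$ we put $\kappa=k/\cH$. Up to a constant factor, we write its action as $\int dN\,a^2\cH\,\cL$.

The tensor and vector actions depend on the scalar fields only through the background. We take them from Eqs.~(56) and (59)--(62) of Ref.~\cite{DGMTT}:
\begin{align}
\cL_T&=h_{g,N}^2-\kappa^2h_g^2+\frac sc\big(h_{f,N}^2-c^2\kappa^2h_f^2\big)-p(2+j\Delta)(h_g-h_f)^2\,,\label{LT}\\
\cL_V&=A\mathcal V_N^2-p(2+j\Delta)\mathcal V^2\,,\qquad A^{-1}=1+\frac cs+\frac{(1+c)\kappa^2}{4p}\,.\label{LV}
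\end{align}
Here $\mathcal V$ is the difference of the vector perturbations of the two spatial metrics. The tensor speeds are $1$ and $c$, and the squared vector speed is $c_V^2=(1+c)(2+j\Delta)/4$.

The scalar sector was studied in Refs.~\cite{DGMTT,CCP} for two fluids. We derive it here because we need to include potentials and to keep the exact dependence on $k$. A single mode depends only on $\eta$ and one coordinate $x$. We fix the gauge completely by writing each metric in its own spatially flat coordinates:
\begin{gather}
ds_g^2=a(\eta)^2[-(\theta^0)^2+(\theta^1)^2+d\boldsymbol x_\perp^2]\,,\qquad \theta^0=(1+\Phi)d\eta\,,\quad\theta^1=dx+n\,d\eta\,,\nonumber\\
ds_f^2=b(\bar\tau)^2[-(\bar\theta^0)^2+(\bar\theta^1)^2+d\boldsymbol x_\perp^2]\,,\qquad \bar\theta^0=(1+\Psi)d\bar\tau\,,\quad\bar\theta^1=d\bar x+l\,d\bar\tau\,,
\end{gather}
where $\bar\tau=\int c\,d\eta+\sigma$ and $\bar x=x+\pi$. On the background $d\ln b/d\bar\tau=\cH$.

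The Einstein-Hilbert Lagrangian of $g$ is $-M_g^2a^2(3\cH^2-2\cH\partial_xn)/(1+\Phi)$. Let $\psi^I$ denote $\varphi$ and the matter fields. The quadratic Lagrangian of the $g$ sector is then
\begin{align}
L_g={}&-3M_g^2a^2\cH^2\Phi^2+n\,\partial_x\big(2M_g^2a^2\cH\Phi-G_{IJ}\psi^{I\prime}\delta\psi^J\big)\nonumber\\
&+\tfrac12K_{IJ}(\delta\psi^{I\prime}-\Phi\psi^{I\prime})(\delta\psi^{J\prime}-\Phi\psi^{J\prime})-\tfrac12k^2G_{IJ}\delta\psi^I\delta\psi^J+\cdots\,.\label{Lg}
\end{align}
The omitted terms contain an undifferentiated $\delta\psi$ and involve neither $k$ nor $n$. The matrices $K$ and $G$ are diagonal and positive, with $G_{IJ}\psi^{I\prime}\psi^{J\prime}=a^4(\rho_g+P_g)$. The $f$ sector has the same form in the barred coordinates, and we denote its Lagrangian per unit $\eta$ by $L_f$.

For the interaction we use $(\mathrm{tr}\sqrt X)^2=\mathrm{tr}X+2\sqrt{\det X}$, valid for the $2\times2$ block of $g^{-1}f$. Identifying two-forms with their coefficients of $d\eta\wedge dx$, we obtain the exact expression
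\be
-Q_0\,\theta^0\wedge\theta^1-Q_2\,\bar\theta^0\wedge\bar\theta^1-Q_1\sqrt{(\theta^0\wedge\bar\theta^1+\bar\theta^0\wedge\theta^1)^2-(\theta^0\wedge\bar\theta^0+\bar\theta^1\wedge\theta^1)^2}\,.
\ee
The functions $Q_i=a^{2-i}b^i(\beta_ia^2+2\beta_{i+1}ab+\beta_{i+2}b^2)$ obey
\be\label{Qid}
b\partial_b(Q_0+Q_1)=a\partial_a(Q_1+Q_2)=3Q_1\,,\qquad b\partial_bQ_1-a\partial_aQ_2=Q_1\,.
\ee
The background value of $Q_1$ is $Q=2pM_g^2a^2\cH^2=2qM_f^2b^2\cH^2$. With $S=\cH\sigma$, the quadratic part is
\be\label{Lint}
\frac{L_{\rm int}}Q=-\Phi(3S+\partial_x\pi)+\Psi(3S+c\,\partial_x\pi)+(n-l)\partial_x\sigma+\frac{B^2}{2(1+c)}-\frac{3(1-\ep)}{2c}S^2-S\partial_x\pi\,,
\ee
where $B=\partial_x\sigma+\pi'+cl-n$. The coefficient of $\Psi$ has been expanded at fixed $(\bar\tau,\bar x)$, where its zeroth order cancels by Eq.~(\ref{Fr}). The last two terms come from the part without $\Phi,\Psi,n,l,B$. By Eq.~(\ref{Qid}), the variation of that part with respect to $\sigma$ is $-3Q_1[d\ln b/d\bar\tau-\cH(\eta)]-Q\cH\partial_x\pi$ to first order.

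We replace $B^2/[2(1+c)]$ by $B\partial_xv-\frac12(1+c)(\partial_xv)^2$, with an auxiliary field $v$, and define
\be
w=\cH v\,,\quad d=w-S\,,\quad\bar d=S-cw\,,\quad\alpha=\frac{\cH G_{IJ}\psi^{I\prime}\delta\psi^J}{a^4(\rho_g+P_g)}\,,\quad\zeta=\frac{c\,\delta\xi}{\xi_N}\,.
\ee
Now $n$, $l$ and $\pi$ are Lagrange multipliers. They impose
\be\label{con}
\Phi=\ep_g\alpha+pd\,,\qquad c\Psi=\ep_f\zeta+q\bar d\,,\qquad\Phi-c\Psi+S=w_N+\nu w\,,
\ee
where $\nu=[\ln(Q/\cH)]_N=3+\ep+(1+j)\Delta$. For $W\ne0$ these constraints determine $d$:
\be\label{dsol}
Wd=w_N+(\nu-1-q\Delta)w-\ep_g\alpha+\ep_f\zeta\,.
\ee
What remains is, with $n=l=0$ in $L_g$ and $L_f$,
\be\label{L}
L=L_g+L_f-Q\Big[3S(\Phi-\Psi)+\frac{3(1-\ep)}{2c}S^2+\kappa^2\Big(wd+\frac\Delta2w^2\Big)\Big]\,.
\ee
This holds for every $k\neq0$ and is linear in $k^2$.

To find its kinetic and gradient terms, we put
\be
\chi=\frac wW\,,\qquad\delta\hat\psi^I=\delta\psi^I-p\chi\psi^I_N\,,\qquad\delta\hat\xi=\delta\xi+\frac qc\chi\xi_N\,.
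\ee
Up to undifferentiated fields, $S=-\chi_N$, $\Phi=p\chi_N$ and $c\Psi=-q\chi_N$. The kinetic squares in $L_g$ and $L_f$ therefore become those of $\delta\hat\psi$ and $\delta\hat\xi$. The other terms quadratic in velocities add up to $3Q(cp+q-1+\ep)\chi_N^2/(2c)$.

The gradient terms contain the mixing $Q\kappa^2\chi(\ep_g\alpha-\ep_f\zeta)$. The same shifts remove it and leave $\frac12Q\kappa^2(p\ep_g+q\ep_f)\chi^2$. Thus $\delta\hat\psi$ and $\delta\hat\xi$ keep their original positive kinetic and gradient terms. In particular, $\varphi$ and $\xi$ propagate with speeds $1$ and $c$. After integrating $\kappa^2\chi w_N$ by parts, the helicity-zero part is
\be
\frac Q2\Big(\frac{3\mathcal K}c\chi_N^2-\mathcal G\kappa^2\chi^2\Big)\,,\qquad c_s^2=\frac{c\,\mathcal G}{3\mathcal K}\,,
\ee
where, by Eqs.~(\ref{eps}) and (\ref{pq}),
\begin{align}
\mathcal K&=W+\ep_g=cW+\ep_f\,,\nonumber\\
\mathcal G&=W_N+W(\nu-2\ep-2q\Delta)+\Delta W^2-p\ep_g-q\ep_f=3W+\ep_f-\Delta+j\Delta(2W+1)\,.\label{KG}
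\end{align}
Hence all kinetic and gradient terms are positive at short wavelengths precisely when
\be\label{crit}
J>0\,,\qquad2+j\Delta>0\,,\qquad\mathcal K>0\,,\qquad\mathcal G>0\,.
\ee

Two known limits check Eq.~(\ref{KG}). For $p,q\to0$, the condition $\mathcal G>0$ is the second condition in Eq.~(4.14) of Ref.~\cite{CCP}. For $j=0$, $p\to0$, $q=3/2$ and $\Delta=2\ep$, we recover the unstable value $c_s^2=-1-2P_m/\rho_m$ of the same paper.

\section{Cosmological reconstruction}\label{rec}

We now take the minimal model, $J=\beta_1$ and $j=0$, with any fixed $M_g,M_f,\beta_1>0$. Let $\tilde a(\eta)>0$ be smooth on $[\eta_0,\eta_+)$, where $\eta_+\le\infty$, and let the matter be a smooth solution of its equations in this metric. Nothing is assumed about the sign of $\tilde\cH=\tilde a'/\tilde a$ or about the behavior at $\eta_+$.

Suppose first that $\varphi(\eta)$ is also given. Then $a$, $\ep$, $\ep_g$ and $E\equiv\ep_g-\ep$ are known. Assume that
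\be\label{adm}
\varphi'\ne0\,,\qquad\cH>0\,,\qquad\ep>0\,,\qquad\ep\text{ and }\ep_g/\ep\text{ are bounded}\,.
\ee
The Bianchi constraint and Eqs.~(\ref{eps}) are solved exactly by
\be\label{sol}
r=r_0+\frac{2M_g^2}{\beta_1}\int_0^NH^2E\,dN\,,\qquad\Delta=\frac Ep\,,\qquad\ep_f=\ep+\frac Ep-\frac Es\,.
\ee
Since $|E|/\ep$ is bounded and $\int_0^N2\ep H^2dN\le H_0^2$, the difference $r-r_0$ is bounded independently of $r_0$. Also $H\le H_0$. Therefore, as $r_0\to\infty$,
\be\label{lim}
p\to\infty\,,\qquad s\to\infty\,,\qquad s/s_0\to1\,,\qquad\Delta/\ep\to0\,,\qquad\ep_f/\ep\to1\,,
\ee
uniformly on the whole interval. For large $r_0$ we thus have $c>0$, $\ep_f>0$ and $W>0$, and all the conditions (\ref{crit}) hold. The speeds $c$, $c_V$ and $c_s$ are $1+O(1/p)$.

The field $\xi=\int\sqrt{4c\ep_f/3}\,dN$ is real and strictly monotonic. Since $\varphi$ is monotonic too, Eqs.~(\ref{Fr}) define single-valued smooth potentials:
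\be\label{VU}
V(\varphi)=M_g^2H^2\Big(3-\frac34\varphi_N^2\Big)-\e^{2\varphi}\rho_m-3\beta_1r\,,\qquad U(\xi)=\frac{M_f^2H^2}{r^2}\Big(3-\frac{\ep_f}c\Big)-\frac{\beta_1}{r^3}\,.
\ee
Equations (\ref{Fr}), (\ref{Ray}) and the Bianchi constraint imply energy conservation in each sector. Because $\varphi'$ and $\xi'$ do not vanish, the two scalar field equations follow.

It remains to show that (\ref{adm}) can be met for every $\tilde a$. We choose $u=1/\cH$ freely and set
\be
a=\tilde a_0\exp\int_{\eta_0}^\eta\frac{d\eta}u\,,\qquad\varphi=2\ln\frac{\tilde a}a\,.
\ee
Then
\be\label{ufor}
\varphi_N=-2(1-u\tilde\cH)\,,\qquad\ep=1+u'\,,\qquad\ep_g=3(1-u\tilde\cH)^2+\frac{u^2\tilde a^4(\rho_m+P_m)}{2M_g^2a^2}\,,
\ee
so we need a function $u$ that is small and varies slowly.

Let $\omega(\eta)$ be a positive, continuous, non-increasing function that is smaller than each of $|\tilde\cH|^{-1}$, $|\tilde\cH'|^{-1/2}$ and $M_g\tilde a_0\tilde a^{-2}(\rho_m+P_m)^{-1/2}$. The function
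\be
\ell(\eta)=\inf_{\eta\le\bar\eta<\eta_+}[\omega(\bar\eta)+\bar\eta-\eta]
\ee
is positive and non-increasing, satisfies $\ell\le\omega$, and has Lipschitz constant at most $1$. For $i=0,1,\dots$, let $\eta_i$ be the first time at which $\ell=2^{-i}\ell_0$, if there is one. Then $\eta_{i+1}-\eta_i\ge2^{-i-1}\ell_0$.

Fix a small number $\mu>0$ and start from $u=\mu\ell_0/2$. On each interval $[\eta_i,\eta_i+2^{-i-1}\ell_0]$, halve $u$ using a rescaled copy of one fixed smooth monotonic step. Keep $u$ constant elsewhere. This gives
\be\label{ub}
0<u\le\mu\omega\,,\qquad-C\mu\le u'\le0\,,\qquad|uu''|\le C\mu^2\,.
\ee
Here and below, $C$ and the constants in $O(\mu)$ are independent of the history, the time and $k$. By Eq.~(\ref{ufor}) and $a\ge\tilde a_0$, we have $\varphi_N=-2+O(\mu)$, $\ep=1+O(\mu)$ and $\ep_g=3+O(\mu)$. Thus (\ref{adm}) holds. We finally take $r_0$ so large that
\be\label{big}
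p\ge\mu^{-2}\,,\qquad s\ge\mu^{-2}\,,\qquad|s/s_0-1|\le\mu\,.
\ee
We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{In the minimal model with any $M_g,M_f,\beta_1>0$, for every smooth history $\tilde a>0$ on $[\eta_0,\eta_+)$ and any matter as above, there are smooth potentials $V$ and $U$ for which $\tilde a$ is an exact solution with no ghost and no gradient instability at any time. The speeds of all gravitational modes can be made uniformly as close to the speed of light as desired.}
\medskip

These solutions have $c$ slightly above $1$, and we can decide when this is avoidable. Let a dot denote the derivative with respect to the physical cosmic time $t$, and put $\tilde H=\dot{\tilde a}/\tilde a$. Substituting $H=\cF^{-1/2}[\tilde H+\dot\cF/(2\cF)]$ in the first of Eqs.~(\ref{Ray}) gives, for any $\beta_n$,
\be\label{D}
\mathcal D\equiv-M_g^2\big(\ddot\cF-\tilde H\dot\cF+2\dot{\tilde H}\cF\big)-\rho_m-P_m=2M_g^2\cF^2H^2(\ep-\ep_g)=\cF^2rJ(1-c)\,.
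\ee
Since (\ref{crit}) requires $J>0$, a solution with $c<1$ must have $\mathcal D>0$.

Conversely, $\mathcal D>0$ means $\ep>\ep_g>0$, and the solution (\ref{sol}) then has $c<1$ and $c_V<1$. By Eq.~(\ref{KG}), $c_s<1$ is equivalent to $c(\ep_f-\Delta)<3\ep_f$, which holds for large $r_0$ by (\ref{lim}).

\medskip\noindent\textbf{Result 2.} \emph{Let $\tilde a$ and $\varphi$ be prescribed, with $\varphi'\ne0$, $\cH>0$ and $\ep$ bounded. They are realized, for some $\beta_n$, by a solution obeying (\ref{crit}) and $c<1$ if and only if $\mathcal D>0$. In that case the minimal model suffices, and no gravitational mode need be faster than light.}

\section{Stability at all wavelengths}

We now omit matter and study the solutions defined by (\ref{ub}) and (\ref{big}). On them,
\be\label{vals}
(\ep,\ \ep_g,\ \ep_f,\ E,\ c,\ \nu,\ p/W)=(1,3,1,2,1,4,1)+O(\mu)\,,
\ee
and the $N$-derivatives of these quantities are $O(\mu)$. Moreover $p_N/p=2+O(\mu)$, and $\kappa=ku$ is non-increasing with $\kappa_N/\kappa=O(\mu)$.

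With $\varphi$ alone, the terms omitted in Eq.~(\ref{Lg}) are $-a^4(\Phi V_{,\varphi}\delta\varphi+\frac12V_{,\varphi\varphi}\delta\varphi^2)$. We put $\delta\varphi=\varphi_N\alpha$, eliminate $V$ with the background equation, and integrate by parts. This gives
\be
L_g=\frac Q{2p}\Big\{\ep_g\big[(\alpha_N+\ep\alpha-\Phi)^2-\kappa^2\alpha^2+6\Phi\alpha-3\ep\alpha^2\big]-3\Phi^2\Big\}\,.
\ee
The same formula holds for $f$ in its own conformal time, with $(p,\alpha,\Phi,\partial_N,\ep,\ep_g)$ replaced by $(q,\zeta,\Psi,\partial_N/c,(\ep+\Delta)/c,\ep_f/c)$. Using Eq.~(\ref{con}), we find
\begin{align}
\frac{L_g}Q&=\frac{\ep_g}{2p}\big\{[\alpha_N-p(d+\Delta\alpha)]^2-\kappa^2\alpha^2\big\}+\frac32(\ep_g\Delta\alpha^2-pd^2)\,,\nonumber\\
\frac{L_f}Q&=\frac{\ep_f}{2qc^2}\big\{[\zeta_N-q(\bar d-\Delta\zeta)]^2-c^2\kappa^2\zeta^2\big\}-\frac3{2c}(\ep_f\Delta\zeta^2+q\bar d^2)\,.
\end{align}

Consider a constant shift of $(\alpha,\zeta,S,w)$ in the direction $(1,1,\Delta,0)$. It preserves the last constraint in (\ref{con}) and both square brackets. At $\kappa=0$, the first variations of $L_g$, $L_f$ and the last term of Eq.~(\ref{L}) are $3Q\Delta\Phi$, $-3Q\Delta\Psi$ and $-3Q\Delta(\Phi-\Psi)$, which cancel. This is the adiabatic mode \cite{Weinberg}. We separate it by defining
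\be
\hat\alpha=\alpha-\zeta\,,\qquad\lambda=p(d+\Delta\zeta)=\frac pW\Big[w_N+\Big(\nu-1-\frac Es\Big)w-\ep_g\hat\alpha\Big]\,,\qquad\hat S=w-\frac\lambda p\,.
\ee
The exact Lagrangian $\cL=2pL/Q$ becomes
\begin{align}
\cL={}&\ep_g(\hat\alpha_N+\zeta_N-\lambda-E\hat\alpha)^2+\frac{s\ep_f}{c^2}\Big(\zeta_N+\frac{\lambda+Ew}s\Big)^2+3\ep_gE\hat\alpha^2-3\lambda^2-\frac{3(\lambda+Ew)^2}{cs}\nonumber\\
&-6p\hat S\Big[w_N+(\nu-1)w+\frac\lambda p-\frac{\Delta(\lambda+Ew)}{cs}\Big]-\frac{3p(1-\ep)}c\hat S^2\nonumber\\
&-\kappa^2\big[\ep_g(\hat\alpha+\zeta)^2+s\ep_f\zeta^2+2w\lambda+Ew^2-2Ew\zeta\big]\,.\label{exact}
\end{align}

Two terms must be integrated by parts before we use (\ref{vals}). One is $-2(p/W)\kappa^2ww_N$, the only term in which $\kappa^2$ multiplies a velocity. The other is $-6pww_N$, which becomes $3p\nu w^2$. The terms of order $p$ then add up to
\be
\Big[6-3\nu-\frac{3(1-\ep)}c\Big]pw^2=-6pw^2-3Ew^2+\frac{3E(1-\ep)}cw^2\,.
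\ee
Now insert the limiting values (\ref{vals}) and put $\hat\alpha=\vartheta+w$, so that $\lambda=w_N-3\vartheta$. The weight $a^2\cH$ has logarithmic derivative $3-\ep=2+O(\mu)$. Integrating the remaining $ww_N$ and $\vartheta\vartheta_N$ by parts, the leading part of Eq.~(\ref{exact}) is
\be
3[w_N^2-(\kappa^2+2p)w^2]+3[\vartheta_N^2-(\kappa^2+4)\vartheta^2]+s_0(\zeta_N^2-\kappa^2\zeta^2)-12w(\vartheta_N+\vartheta-w)\,.
\ee
We therefore define
\be
(y_1,y_2,y_3)=(\sqrt3\,w,\ \sqrt3\,\vartheta,\ \sqrt{s_0}\,\zeta)\,,\qquad(\Omega_1^2,\Omega_2^2,\Omega_3^2)=(\kappa^2+2p,\ \kappa^2+4,\ \kappa^2)\,.
\ee
Since $\Omega_1^{-1}$ and $s^{-1/2}$ are $O(\mu)$, we obtain
\be\label{normal}
\cL=\sum_i\big(y_{i,N}^2-\Omega_i^2y_i^2\big)+\mathcal R\,.
\ee
Here $\mathcal R$ is a quadratic form in $y_{i,N}$ and $\Omega_iy_i$ whose coefficients, and their $N$-derivatives, are $O(\mu)$ uniformly in $k$. By Eq.~(\ref{exact}), an undifferentiated $y_3$ occurs only in terms $\kappa^2y_3y_i$.

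Let $\Pi_i$ and $\mathsf H$ be the momenta and the Hamiltonian of $\cL/2$, and put $z=(\Pi_i,\Omega_iy_i)$. Then
\be
\mathsf H=\tfrac12|z|^2+O(\mu)|z|^2\,,\qquad y_{i,N}=\frac{\partial\mathsf H}{\partial\Pi_i}\,,\qquad\Pi_{i,N}=-(3-\ep)\Pi_i-\frac{\partial\mathsf H}{\partial y_i}\,.
\ee
Along a solution, $\mathsf H$ changes only through friction and its explicit time dependence. Hence
\begin{align}
\mathsf H_N&=2py_1^2-2\sum_i\Pi_i^2+O(\mu)|z|^2\,,\nonumber\\
(y_i\Pi_i)_N&=\Pi_i^2-\Omega_i^2y_i^2-(3-\ep)y_i\Pi_i+O(\mu)|z|^2\qquad\text{(no sum)}\,.\label{rates}
\end{align}
The function
\be
\mathcal E=\mathsf H+\tfrac32y_1\Pi_1+\sum_{i=2,3}(y_i\Pi_i+y_i^2)
\ee
is bounded above and below by constant multiples of
\be\label{norm}
\|y\|^2=y_3^2+\sum_i\big(y_{i,N}^2+\Omega_i^2y_i^2\big)\,.
\ee

Fix a small number $\kappa_*$. While $\kappa\ge\kappa_*$ we have $|y_3|\le|z|/\kappa_*$. Using also $2p\le\Omega_1^2$ and $|y_1|\le\mu|z|$, Eqs.~(\ref{rates}) give
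\be\label{decay}
\mathcal E_N\le-\tfrac12|z|^2+\frac{C\mu}{\kappa_*}|z|^2\le-\tfrac14|z|^2
\ee
for $\mu\ll\kappa_*$. In this regime the mode decays exponentially in $N$.

Since $\kappa$ is non-increasing, it remains to treat a final interval $N\ge N_1$ on which $\kappa\le\kappa_*$, possibly with $N_1=0$. Let $\bar z$ and $\bar{\mathcal E}$ be $z$ and $\mathcal E$ with $y_3$ set to zero. The equations for $\bar z$ are those generated by $\mathsf H|_{y_3=0}$, with the same friction, up to forces of size $O(\kappa^2)|y_3|+O(\mu)|\bar z|$. The same calculation thus gives
\be
\bar{\mathcal E}_N\le-\tfrac14|\bar z|^2+C\kappa^2|y_3||\bar z|\,.
\ee
Let $M(N)$ be the maximum of $|y_3|$ on $[N_1,N]$. Gronwall's inequality and $\kappa_N/\kappa=O(\mu)$ imply
\be\label{fast}
|\bar z|\le C\e^{-\gamma(N-N_1)}|\bar z(N_1)|+C\kappa^2M\,,
\ee
where $\gamma>0$ and $C$ do not depend on $\kappa_*$.

The combination $Y=y_3+\Pi_3/2$ obeys
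\be
Y_N=-\tfrac12\kappa^2Y+O(\mu+\kappa_*^2)|\bar z|+O(\mu)\kappa^2|y_3|\,.
\ee
We integrate this equation, using (\ref{fast}) and $\int_{N_1}^N\frac12\kappa^2\exp\big(-\int_{N'}^N\frac12\kappa^2\big)dN'\le1$. Since $|y_3|\le|Y|+|\bar z|/2$, the result is
\be
M\le C\|y(N_1)\|+C(\mu+\kappa_*^2)M\,.
\ee
Choosing first $\kappa_*$ and then $\mu$ small, we absorb the last term. Together with (\ref{decay}) and (\ref{fast}), this proves
\be\label{bound}
\|y(N)\|\le C\|y(0)\|\,.
\ee

The tensor Lagrangian (\ref{LT}) also has the form (\ref{normal}), with $y_1=h_g-h_f$, $y_3=\sqrt{s_0}\,h_f$ and no $y_2$. It therefore obeys (\ref{bound}) as well. For the vector mode, Eq.~(\ref{LV}) gives
\be\label{vec}
\Big(\mathcal V^2+\frac A{2p}\mathcal V_N^2\Big)_N=-\frac A{2p}\mathcal V_N^2\,\big[\ln(a^4\cH^2pA)\big]_N\le0\,,
\ee
because the logarithmic derivative is at least $6-C\mu$.

\medskip\noindent\textbf{Result 3.} \emph{Without matter, every smooth history $\tilde a>0$ on $[\eta_0,\eta_+)$ is realized in the minimal model by a linearly stable solution. For every $k\ne0$ and at all times, the scalar and tensor modes obey (\ref{bound}) and the vector modes obey (\ref{vec}). The constant $C$ is independent of $k$ and of the history.}

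\section{Examples of cosmological solutions}

We begin with the power laws of Ref.~\cite{NO}, $\tilde a\propto(-\eta)^{-n}$ for $\eta<0$, without matter. They describe a phantom universe for $0<n<1$, de Sitter space for $n=1$, and quintessence for $n>1$. The choice $u=-\eta/h$, with a large constant $h$, satisfies (\ref{ub}). It gives constant $\ep=1-1/h$ and $\ep_g=3(1-n/h)^2$, and
\be
r=r_0+\frac{M_g^2(\ep_g-\ep)}{\beta_1\ep}(H_0^2-H^2)\,,\qquad V=\text{const}+M_g^2H_0^2\,\frac{\ep_g(3-\ep)}\ep\exp\Big(\frac{h-1}{h-n}\varphi\Big)\,,
\ee
with $U$ given by Eq.~(\ref{VU}). For large $r_0$ these solutions are linearly stable, in the phantom case all the way to the Big Rip.

The second metric is essential here. In cosmic time the phantom universe is $\tilde a\propto(t_s-t)^{-\bar n}$, with $\bar n=n/(1-n)$. The equation $\ddot\cF-\tilde H\dot\cF+2\dot{\tilde H}\cF=0$, familiar from $F(R)$ reconstruction \cite{NO06}, has solutions $(t_s-t)^X$ with
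\be
X^2+(\bar n-1)X+2\bar n=0\,.
\ee
For $5-2\sqrt6<\bar n<5+2\sqrt6$ the roots are complex, and every real solution has infinitely many zeros before $t_s$. By Sturm's comparison theorem, no positive $\cF$ then satisfies $\mathcal D\ge0$ up to $t_s$. This range corresponds approximately to $-7.6<w_{\rm eff}<-1.07$.

These histories are therefore impossible in ordinary $F(R)$ gravity with $F'(R)>0$, where $\mathcal D=0$. By Eq.~(\ref{D}) they are also impossible in $F(R)$ bigravity with $J>0$ and $c\le1$. Results 1 and 3 realize them with $c-1$ positive and arbitrarily small.

For a cyclic universe, $\tilde a$ is periodic and positive, so $\tilde\cH$ and $\tilde\cH'$ are bounded. A small constant $u$ then suffices. The Einstein-frame metric expands throughout, and the bound (\ref{bound}) holds across infinitely many bounces of the physical metric.

Next, take the $\Lambda$CDM history from any regular initial time to the infinite future. The matter may consist of radiation and baryons, with or without dark matter. Choose $\cF=1-\mu\Omega_\Lambda(\tilde a)$ and put $\tilde\ep=-\dot{\tilde H}/\tilde H^2$. We have $d\Omega_\Lambda/d\ln\tilde a=2\tilde\ep\,\Omega_\Lambda$ and $d\tilde\ep/d\ln\tilde a=O(\tilde\ep)$. Hence $\ep=\tilde\ep[1+O(\mu)]$ and $\ep_g=O(\tilde\ep)$, so (\ref{adm}) holds. The history is reproduced exactly, without ghosts or gradient instabilities, while $\cF$ changes by less than $\mu$.

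Finally, the initial time cannot in general be moved to the Big Bang. In the minimal model, Eqs.~(\ref{pq}) and (\ref{KG}) give
\be
q_N=\mathcal G+(2\ep-3)q+3-\ep-3p\,.
\ee
Suppose that $3/2\le\ep\le\text{const}<3$ as $N\to-\infty$. Then $p_N\ge2p$, so $p\to0$. If $\mathcal G>0$, then $q_N$ exceeds a positive constant at early times, which contradicts $q>0$. Thus no choice of $V$ and $U$ lets an Einstein-frame radiation or matter era satisfy (\ref{crit}) back to $a=0$. This agrees with the instability found for two fluids in Ref.~\cite{CCP}.

\section{Summary}

We have shown that minimal $F(R)$ bigravity realizes every smooth flat history that starts at a regular time. The reconstruction reduces to quadratures, respects the Bianchi constraint, and gives solutions without ghosts or gradient instabilities in the presence of matter. Without matter, the solutions are linearly stable at all wavelengths. For a prescribed $\cF$, a subluminal reconstruction exists exactly when $\mathcal D>0$.

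The mechanism is that a heavy graviton ties the two metrics together, so the Einstein term of their common mode has coefficient $M_g^2(1+s)$. The kinetic term of $\varphi$ keeps the coefficient $M_g^2$. For large $s$, the conformal factor can follow the prescribed history with little back-reaction.

These are existence and stability results, and they do not establish agreement with observations. In the construction that covers all histories, $\cF$ grows much faster than the physical scale factor changes. We have not examined local tests or structure formation. Boundedness at all wavelengths in the presence of matter, and non-linear stability, remain open.

\end{document}
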